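# On the K3 surfaces associated to two planes in a cubic fourfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every smooth cubic fourfold containing two planes, when the two associated K3 surfaces are isomorphic and when they are derived equivalent. In the absence of complex multiplication, they are isomorphic exactly when both Brauer classes vanish and the lattice of algebraic cycles has rank at least three modulo $5$.

## 1. Introduction

A plane $P$ in a smooth complex cubic fourfold $X$ determines a K3 surface $S_P$ of degree two and a class $\alpha_P\in\operatorname{Br}(S_P)[2]$. Given two distinct planes $P_1,P_2\subset X$, write $S_i=S_{P_i}$ and $\alpha_i=\alpha_{P_i}$. The twisted surfaces $(S_i,\alpha_i)$ are derived equivalent by [Ku, Mo]. In this note we decide when $S_1$ and $S_2$ themselves are isomorphic. The following was known.

**Theorem 1.1** (Voisin [Vo, §3, App.], Hartlieb [Ha, Thm. 1.2]). *If the planes are disjoint, then $S_1\simeq S_2$. If they meet in a point or along a line, and $X$ is very general in the corresponding $18$-dimensional family, then $S_1\not\simeq S_2$.*

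Hartlieb's theorem settles the very general case of a question of Kapustka, Kapustka and Moschetti [KKM, Quest. 5.1]. The general cubic with two planes meeting in a point has since been related to Verra fourfolds [GvG, JMM].

We remove the genericity assumption. Let $A(X)=H^{2,2}(X,\mathbb Z)$ and let $T(X)$ be its orthogonal complement. The Hodge endomorphisms of $T(X)_{\mathbb Q}$ form a number field $E$, which is totally real or CM. In the second case we say that $X$ has *complex multiplication*; this never happens when $A(X)$ has even rank. Put
$$r(X)=\text{rank of the intersection form on }A(X)/5A(X).$$

**Theorem 1.2** (Sec. 5.3). *Let $P_1\ne P_2$ be planes in a smooth cubic fourfold $X$. Suppose that $X$ has no complex multiplication, or that at least one $\alpha_i$ vanishes. Then*
$$D^b(S_1)\simeq D^b(S_2)\iff \alpha_1=0\text{ and }\alpha_2=0,$$
$$S_1\simeq S_2\iff \alpha_1=0,\ \alpha_2=0\text{ and }r(X)\ge3.$$

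The class $\alpha_i$ vanishes exactly when some algebraic class has odd intersection with a quadric residual to $P_i$. Both criteria can therefore be read off from $A(X)$. The inequality $r(X)\geq 3$ is automatic unless $X$ contains exactly two planes and they meet in a point. By [Has], the theorem also shows that a cubic without complex multiplication for which $S_1\simeq S_2$ is rational.

For the remaining cubics the criterion involves the field $E$. The transcendental lattice of $S_i$ is an explicit overlattice $T_i$ of $T(X)$, see Lemma 2.2. Set
$$\mathcal I=\{u\in E\mid u\bar u=1,\ uT_1=T_2\}.$$
In Section 5.2 we attach a sign $\chi(u)$ to the action of $u$ on $T(X)/5T(X)$.

**Theorem 1.3** (Sec. 5.3). *Suppose that $\alpha_1\neq0$ and $\alpha_2\ne0$. Every $u\in\mathcal I$ is either*

*(a) a root of unity of order at least three, or*

*(b) of infinite order, with $2\det(x-u\mid T(X)_{\mathbb Q})$ an irreducible polynomial in $\mathbb Z[x]$.*

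*The surfaces $S_1$ and $S_2$ are derived equivalent if and only if $\mathcal I\neq\emptyset$. If $r(X)\ge3$, this is also equivalent to $S_1\simeq S_2$. Otherwise, $S_1\simeq S_2$ if and only if $\chi(u)=-1$ for some $u\in\mathcal I$, and such a $u$ is of type (b).*

*Cubics admitting an element of type (a) depend on at most nine moduli, and only countably many admit one of type (b).*

The next result shows that "very general" cannot be weakened to "general" in Theorem 1.1. It also shows that neither the condition modulo $5$ nor the separate treatment of complex multiplication can be avoided.

**Theorem 1.4** (Sec. 6). *Consider the two families of cubics with planes meeting in a point or along a line.*

1. *Each family contains an analytically dense union of divisors on which $S_1\simeq S_2$.*
2. *The first family contains an analytically dense union of divisors whose very general members give non-isomorphic, derived equivalent K3 surfaces of Picard rank three, with $([S_1]-[S_2])\mathbb L=0$ in the Grothendieck ring of varieties.*
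3. *The bound nine in Theorem 1.3 is attained.*
4. *Each family contains infinitely many cubics for which $S_1\simeq S_2$, both $\alpha_i$ are non-zero, and all elements of $\mathcal I$ are of type (b). No automorphism of these cubics sends $P_1$ to $P_2$.*

Pairs of degree two K3 surfaces that are derived equivalent and $\mathbb L$-equivalent, but not isomorphic, were obtained from Verra threefolds in [KKM]. By part 2, the cubics in their Question 5.1 yield such pairs as well.

In contrast, Hartlieb's description of $S_1$ and $S_2$ as Tate–Šafarevič twists [Ha, Thm. 1.3] survives every smooth specialization.

**Theorem 1.5** (Sec. 7). *For every smooth cubic fourfold with two planes meeting along a line, $S_1$ and $S_2$ are Tate–Šafarevič twists of a common Jacobian K3 surface, and the class of each twist induces the Brauer class on the other.*

Section 2 describes $H^2(S_P,\mathbb Z)$ in terms of $X$, following Voisin, and Section 3 compares the transcendental lattices. Section 4 extends isometries by spinor norms and strong approximation. This method is due to Eichler, Kneser and Miranda–Morrison [MM]; for the link between such extension problems and Fourier–Mukai partners, see [HLOY]. The classification is proved in Section 5, the examples are constructed in Section 6, and Section 7 treats the elliptic fibrations. All cubic fourfolds are smooth and defined over $\mathbb C$.

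## 2. Cubic fourfolds containing a plane

Let $H=H^4(X,\mathbb Z)$, let $\eta$ be the square of the hyperplane class, and put $H_0=\eta^\perp$. The lattice $H$ is unimodular, and $H_0$ is even of discriminant $3$. We write $a\cdot b$ for the intersection form and $(a,b)=-a\cdot b$. The lattice $A=A(X)$ carries the first form and $T=T(X)$ the second. We use two standard facts.

**(C1)** A cubic is determined by its period. A period point comes from a smooth cubic if and only if it is orthogonal to no *forbidden* vector. Here $\delta\in H_0$ is forbidden if $\delta\cdot\delta=2$, or if $\delta\cdot\delta=6$ and $\delta\cdot H_0\subset3\mathbb Z$ [Vo, La, Lo].

**(C2)** Planes in $X$ correspond to classes $P\in A$ with $P\cdot P=3$ and $P\cdot\eta=1$, and $\langle\eta,P\rangle$ is primitive. Two distinct planes have product $0$, $1$ or $-1$ according as they are disjoint, meet in a point, or meet along a line [Vo].

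Projection from $P$ is a quadric surface fibration over $\mathbb P^2$. Its discriminant is a sextic whose only singularities are nodes, corresponding to the reducible fibres. The surface $S_P$ is the minimal resolution of the double plane parametrizing the rulings, and $\alpha_P$ is the class of the family of lines in the rulings; see [Ha, §2]. Let $h\in \operatorname{NS}(S_P)$ be the pullback of a line.

Let $A_2=\langle\lambda_1,\lambda_2\rangle$, with $(\lambda_i,\lambda_i)=2$ and $(\lambda_1,\lambda_2)=-1$. In $(H_0\oplus A_2)_{\mathbb Q}$, with the form $(\ ,\ )$, set
$$v_P=P-\tfrac13\eta+\tfrac23(2\lambda_1+\lambda_2).$$
Then $(v_P,v_P)=0$, $(v_P,\lambda_1)=2$ and $(v_P,\lambda_2)=0$. The index three overlattice
$$\Lambda=(H_0\oplus A_2)+\mathbb Zv_P$$
is even and unimodular of signature $(4,20)$. It is independent of $P$, since $v_{P_1}-v_{P_2}=P_1-P_2\in H_0$. We give it the weight two Hodge structure induced by $H_0$, with $A_2$ algebraic. This is the Mukai lattice of [AT].

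The vector $v_P$ is primitive. Otherwise $v_P/2\in\Lambda$, so $3v_P/2\in H_0\oplus A_2$ and $(3P-\eta)/2\in H$, contrary to (C2). Thus $\Gamma_P=v_P^\perp/\mathbb Zv_P$ is isometric to the K3 lattice.

**Lemma 2.1.** *There is a Hodge isometry $H^2(S_P,\mathbb Z)\simeq\Gamma_P$ sending $h$ to $\lambda_2$. The form on $\operatorname{NS}(S_P)/5\operatorname{NS}(S_P)$ has rank $r(X)-1$.*

*Proof.* The lattice $K=\langle\eta,P\rangle^\perp\subset H$ has discriminant group $\mathbb Z/8$. It embeds in $\lambda_2^\perp\subset\Gamma_P$, which has discriminant $2$ and is therefore its unique overlattice of index two. When the sextic is smooth, $K$ is Hodge isometric to an index two sublattice of $h^\perp$ by [Vo, §1]. Hence $h^\perp\simeq\lambda_2^\perp$ in that case.

Both sides define continuous maps from the space of smooth cubics containing $P$ to the period space of degree two K3 surfaces. For $h^\perp$ this follows from simultaneous resolution of nodes. The target is Hausdorff and the maps agree on a dense set, so they agree everywhere. As the discriminant groups have order two, the isometry $h^\perp\simeq\lambda_2^\perp$ extends by $h\mapsto\lambda_2$.

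After tensoring with $\mathbb Z_5$, we have $A=\langle\eta,P\rangle\oplus(A\cap K)$ and, up to the sign of the second summand, $\operatorname{NS}(S_P)=\langle h\rangle\oplus(A\cap K)$. This gives the last assertion. ∎

We identify $H^2(S_P,\mathbb Z)$ with $\Gamma_P$. Its transcendental lattice is then a lattice $T_P\subset T_{\mathbb Q}$.

**Lemma 2.2.** *We have*
$$T_P=T\cup\{t/2\mid t\in T,\ t\equiv\eta-P \bmod 2H\}.$$
*The index $[T_P:T]$ is the order of $\alpha_P$. It equals two if and only if $(\eta-P)\cdot A\subset2\mathbb Z$.*

*Proof.* A vector $x\in T_{\mathbb Q}$ lies in $T_P$ if and only if $x+cv_P\in\Lambda$ for some $c\in\mathbb Q$. Pairing with $\lambda_1$ gives $2c\in\mathbb Z$, so we may take $c=0$ or $c=3/2$. The first choice means $x\in T$, and the second means $x+(3P-\eta)/2\in H_0$. This proves the formula.

By [Ha, Prop. 2.3], $T$ is isometric to the kernel of $\alpha_P\colon T(S_P)\to\mathbb Q/\mathbb Z$. Comparing discriminants gives the index. Finally, since $H$ is unimodular, $T/2T$ is the orthogonal complement of $A/2A$ in $H/2H$. ∎

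## 3. Transcendental lattices

From now on, fix distinct planes $P_1,P_2\subset X$ and write $T_i=T_{P_i}$, $v_i=v_{P_i}$.

**Lemma 3.1.** *The class $P_1-P_2$ is not divisible by two in $H$. Consequently, $T_1\cap T_2=T$.*

*Proof.* Half of $P_1-P_2$ would be an algebraic class in $H_0$ of self-intersection $3/2$, $1$ or $2$. Evenness excludes the first two values, and (C1) excludes the third. Now apply Lemma 2.2. ∎

For very general cubics with planes meeting along a line, compare [Ha, Thm. 1.5].

By Zarhin's theorem [Hu, Ch. 3], the Hodge isometries of $T_{\mathbb Q}$ are the elements $u\in E$ with $u\bar u=1$, and all their conjugates have absolute value one. If $E$ is totally real, they are $\pm1$. Thus $\mathcal I$ is the set of all Hodge isometries $T_1\to T_2$.

**Proposition 3.2.**

1. *If both $\alpha_i$ vanish, then $\mathcal I$ contains $1$ and consists of roots of unity.*
2. *If exactly one vanishes, then $\mathcal I$ is empty.*
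3. *If neither vanishes, then every element of $\mathcal I$ is of type (a) or (b) in Theorem 1.3. In particular, $\mathcal I$ is empty unless $X$ has complex multiplication.*

*Proof.* In the first case $T_1=T_2=T$. Elements of $\mathcal I$ are then algebraic integers, hence roots of unity by Kronecker's theorem. In the second case $T_1$ and $T_2$ have different discriminants.

In the third case Lemma 3.1 gives $T_1\ne T_2$. So $\pm1\notin\mathcal I$, and $T_1$ has index two in $T_1+T_2$. Choose a basis $e_1,\dots,e_n$ of $T_1$ such that $e_1/2,e_2,\dots,e_n$ is a basis of $T_1+T_2$. The matrix of $u\in\mathcal I$ has its first row in $\frac12\mathbb Z$ and all other rows in $\mathbb Z$. Hence $2\det(x-u)\in\mathbb Z[x]$.

Let $f\in\mathbb Z[x]$ be the primitive minimal polynomial of $u$, with leading coefficient $c>0$. As $E$ is a field, $\det(x-u)=(f/c)^k$ for some $k$. Gauss's lemma gives $c^k\mid2$. If $c=1$, then $u$ is a root of unity. Otherwise $c=2$ and $k=1$, which is type (b). ∎

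**Lemma 3.3.** *Let $d\ge2$. The periods of cubics with $\operatorname{rk}T\le n$ for which $E$ contains an element of degree $d$ lie in countably many projective subspaces of dimension at most $n/d-1$.*

*Proof.* There are countably many pairs consisting of a sublattice $T\subset H$ and an endomorphism of $T_{\mathbb Q}$ with irreducible minimal polynomial of degree $d$. The period lies in an eigenspace, which has dimension $\operatorname{rk}T/d$. ∎

**Example 3.4.** If the planes meet, the lattice $A^\circ=\langle\eta,P_1,P_2\rangle$ has discriminant $20$ (point) or $16$ (line). It is primitive. Indeed, its index in its saturation is a power of two. A non-zero class of $A^\circ/2A^\circ$ vanishing in $H/2H$ has even degree, so it is $\eta-P_1$, $\eta-P_2$ or $P_1-P_2$, and these have all been excluded.

Both classes $\eta-P_i$ pair evenly with $A^\circ$. Hence both $\alpha_i$ are non-zero when $\operatorname{rk}A=3$. Together with Proposition 3.2 and Lemma 3.3, this recovers Hartlieb's part of Theorem 1.1.

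## 4. Extending isometries

Put $q(x)=(x,x)/2$. The spinor norm $\theta$ is the homomorphism from an orthogonal group to the group of square classes that sends the reflection $s_x$ to $q(x)$. A subscript $p$ on a lattice or a space denotes completion at the prime $p$. We need the following classical results.

**(O1)** Let $L$ be the K3 lattice. Every isometry between primitive sublattices of $L_p$ extends to $L_p$, and $O(L_p)$ is generated by reflections $s_x$ with $x\in L_p$ and $q(x)$ a unit [Kn, §4]. In particular, $\theta$ takes unit values on $O(L_p)$, and commutes with reduction modulo $p$ for odd $p$.

**(O2)** Let $N$ be an indefinite rational quadratic space of dimension at least three. Every positive rational number is a spinor norm on $SO(N)$. The kernel of $\theta$ on $SO(N)$ is dense in the restricted product, over all primes, of the corresponding local kernels [OM, 101:8, 104:4].

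**Lemma 4.1.** *Let $L,L'$ be copies of the K3 lattice spanning the same rational quadratic space $V=N\perp W$. Let $u\in O(W)$ map $L\cap W$ onto $L'\cap W$.*

1. *For each $p$ there is $g_p\in O(N_p)$ with $(g_p\oplus u)L_p=L'_p$.*
2. *Suppose that $N$ is indefinite of dimension at least three, and that $q(h)=1$ for some $h\in L\cap N$. Suppose also that there is $c\in\mathbb Q_{>0}$ such that, for every $p$, the square class $c\,\theta(g_p)$ contains a unit $q(x_p)$ with $x_p\in(L\cap N)_p$. Then $u$ extends to an isometry $L\to L'$.*

*Proof.* As $L_p\simeq L'_p$, the first assertion follows from (O1).

For the second, let $G_p\subset O(N_p)$ be the stabilizer of $L_p$, where $O(N_p)$ acts trivially on $W_p$. It is open, contains $s_{x_p}$ and $s_h$, and equals $O((L\cap N)_p)$ for almost all $p$. Multiplying $g_p$ on the right by $s_{x_p}$, and by $s_h$ if necessary, we arrange that $\det g_p=1$ and $\theta(g_p)=c$.

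Choose $g\in SO(N)$ with $\theta(g)=c$. For almost all $p$ we have $(g\oplus u)L_p=L'_p$, and for these we replace $g_p$ by $g$. By (O2) there is $\gamma\in SO(N)$ lying in $g^{-1}g_pG_p$ for every $p$. Then $g\gamma\oplus u$ maps $L_p$ onto $L'_p$ for every $p$, hence $L$ onto $L'$. ∎

Now suppose that the planes meet. We have
$$m:=(v_1,v_2)=3-P_1\cdot P_2\in\{2,4\}.$$
The vector $v_2-\frac m2\lambda_1$ is orthogonal to $v_1$, so it defines a class $D\in\operatorname{NS}(S_1)$. A direct computation gives
$$q(xh+yD)=\begin{cases}x^2+xy-y^2&\text{if the planes meet in a point,}\\ x^2+2xy&\text{if they meet along a line.}\end{cases}\tag{4.1}$$
The second form represents every unit of every $\mathbb Z_p$, already with $x=1$. The first is non-degenerate modulo every $p\neq5$, so it represents every unit of $\mathbb Z_p$ for those primes, by Hensel's lemma.

**Proposition 4.2.** *Suppose that the planes meet, and that $r(X)\ge3$ or $\operatorname{rk}A=3$. For any K3 surface $S'$, every Hodge isometry $T(S_1)\to T(S')$ extends to the second integral cohomology. In particular, $S_1$ has no Fourier–Mukai partner other than itself.*

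*Proof.* Suppose first that $\operatorname{rk}A=3$, so that $S_1$ has Picard rank two. By (4.1), $\operatorname{NS}(S_1)$ is the even binary lattice of determinant $-5$, the lattice $\langle2\rangle\oplus\langle-2\rangle$, or the hyperbolic plane $U$. The only other even binary lattice with one of these determinants is $U(2)$, which has a different discriminant form. Hence $\operatorname{NS}(S')\simeq\operatorname{NS}(S_1)$. The three discriminant forms have no automorphisms other than $\pm1$. After a change of sign, an isometry of the Néron–Severi lattices therefore glues with the given one.

Suppose now that $\operatorname{rk}A\geq4$ and $r(X)\ge3$. By Witt's theorem, the given isometry extends to rational cohomology. Use this extension to identify the two spaces, and apply Lemma 4.1 with $N=\operatorname{NS}(S_1)_{\mathbb Q}$ and $u=1$.

By Lemma 2.1, $\operatorname{NS}(S_1)\otimes\mathbb Z_5$ has a unimodular summand of rank two. Together with (4.1), this shows that $q$ represents all units on $\operatorname{NS}(S_1)_p$ for every $p$. By (O1), only finitely many $\theta(g_p)$ have odd valuation. Take $c$ to be the product of the corresponding primes. ∎

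## 5. Isomorphisms between the associated K3 surfaces

Since $\langle\eta,P_1\rangle$ has discriminant $8$, we always have $r(X)\ge2$. Together with $\eta$, two disjoint planes span a lattice of discriminant $21$, and two planes meeting along a line span one of discriminant $16$. For three planes meeting pairwise in points, the discriminant is $48$. Thus $r(X)=2$ forces $X$ to contain exactly two planes, meeting in a point.

### 5.1. Disjoint planes

We recall why Voisin's isomorphism needs no genericity assumption. Let $Z\subset P_1\times P_2$ parametrize the lines in $X$ joining the two planes. The plane $P_2$ is a section of the quadric fibration defined by $P_1$, so each $y\in P_2$ is a smooth point of its fibre $Q_y$.

The fibre of $Z\to P_2$ over $y$ consists of the lines in $Q_y$ through $y$. There is one in each ruling, except that the finitely many reducible quadrics give pencils. Hence $Z$ has a unique two-dimensional component, and it is birational to $S_1$. By symmetry it is birational to $S_2$, so $S_1\simeq S_2$.

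### 5.2. The obstruction at five

Throughout this subsection, assume $r(X)=2$. Then $(v_1,v_2)=2$. Orthogonal projection identifies $\Gamma_{P_1}$ and $\Gamma_{P_2}$ with lattices $L$ and $L'$ in
$$V=\langle v_1,v_2\rangle^\perp\subset\Lambda_{\mathbb Q}.$$
These identifications are the identity on $T_{\mathbb Q}$. Write $V=N\perp T_{\mathbb Q}$.

**Lemma 5.1.** *For odd $p$ we have $L_p=L_p'$. For every $p$ and every $G\in O(V_p)$ with $GL_p=L'_p$, the class $2\theta(G)$ is that of a unit.*

*Proof.* Put $M=\Lambda\cap V$. Then
$$L=M\cup\{x\in V\mid x+v_1/2\in\Lambda\},$$
and likewise for $L'$ with $v_2$. None of $v_1$, $v_2$, $v_1-v_2$ is divisible by two, the last by Lemma 3.1. So $\langle v_1,v_2\rangle$ is primitive, $M$ has discriminant $4$, and $L,L'$ are distinct overlattices of $M$ of index two. For odd $p$, the claims now follow from (O1).

Choose $x\in L\setminus M$ and $y\in L'\setminus M$. Since $L$ is unimodular and $y\notin L$, we have $(x,y)\in\frac12+\mathbb Z$. For $z=x+y$, both $q(z)$ and $(x,z)$ therefore lie in $\frac12+\mathbb Z$, while $(M,z)\subset\mathbb Z$ and $2z\in M$. It follows that $s_z$ preserves $M\otimes\mathbb Z_2$ and sends $x$ to $-y$ modulo this lattice. Thus $s_z$ maps $L\otimes\mathbb Z_2$ onto $L'\otimes\mathbb Z_2$, and $2\theta(s_z)$ is a unit. Apply (O1) to $s_zG$. ∎

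Let $\overline T=T/5T$ and let $R$ be its radical. For $u\in O(T\otimes\mathbb Z_5)$, define the Legendre symbol
$$\chi(u)=\left(\frac{\det(u|_R)\cdot\theta(u|_{\overline T/R})}{5}\right).$$
This is a character. It is defined on $\mathcal I$, since $T_i\otimes\mathbb Z_5=T\otimes\mathbb Z_5$.

**Lemma 5.2.** *If $G\in O(L\otimes\mathbb Z_5)$ extends $u$, then $\chi(u)=\left(\frac{\theta(G)}5\right)$. Moreover, $\chi(u)=1$ for every root of unity $u\in\mathcal I$.*

*Proof.* In $L/5L$, the subspace $\overline T$ and the reduction $\overline N$ of $L\cap N$ are orthogonal complements of each other. So $R=\overline T\cap\overline N$ is the radical of both, and
$$R^\perp/R=(\overline T/R)\perp(\overline N/R).$$
By Lemma 2.1, $\overline N/R$ is the line spanned by $h$. As $q(h)=1$, its isometries have trivial spinor norm.

The stabilizer of $R$ in $O(L/5L)$ is a semidirect product of a $5$-group with $GL(R)\times O(R^\perp/R)$. The spinor norm is trivial on the $5$-group and equals the determinant on $GL(R)$. This proves the formula. For $G=-1$, the spinor norm is $2^{-22}\det L$. Since $\det L=-1$ is a square modulo $5$, we get $\chi(-1)=1$.

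The space $R^\perp/R$ has even dimension, so $\overline T/R$ has odd dimension. Any isometry $u$ therefore has an eigenvalue $\varepsilon=\pm1$ on it. Suppose that $\varepsilon u\in E$ has finite order $n$. Then the cyclotomic polynomial $\Phi_n$ annihilates $\varepsilon u$, so $5\mid\Phi_n(1)$. Hence $n$ is a power of $5$, possibly $1$. As $n$ is odd, $\chi(u)=\chi(\varepsilon u)=1$. ∎

**Proposition 5.3.** *An element $u\in\mathcal I$ extends to an isometry $L\to L'$ if and only if $\chi(u)=-1$.*

*Proof.* If $G$ is an extension, then $2\theta(G)$ has even valuation at every prime, by Lemma 5.1. Thus $\theta(G)=\pm2$ modulo rational squares. Neither $2$ nor $-2$ is a square modulo $5$, so $\chi(u)=-1$.

Conversely, suppose $\chi(u)=-1$. By Proposition 4.2 we may assume $\dim N\ge3$. Choose $g_p$ as in Lemma 4.1, and let $c>0$ represent one of the classes $\pm2\theta(u)$. By Lemma 5.1,
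$$c\,\theta(g_p)=\pm2\,\theta(g_p\oplus u)$$
is a unit class for every $p$. For $p\ne5$ it is represented by the form (4.1). For $p=5$ its Legendre symbol is $-\chi(u)=1$, so it is represented by $h$. Lemma 4.1 gives the extension. ∎

### 5.3. Proof of Theorems 1.2 and 1.3

By the derived Torelli theorem of Mukai and Orlov [Hu, Ch. 16], $S_1$ and $S_2$ are derived equivalent if and only if $\mathcal I\ne\emptyset$. By the global Torelli theorem, they are isomorphic if and only if some element of $\mathcal I$ extends to an isometry $\Gamma_{P_1}\to\Gamma_{P_2}$.

If $r(X)\ge3$, the two conditions agree, by Proposition 4.2 and Section 5.1. If $r(X)=2$, Proposition 5.3 shows that the second holds exactly when $\chi$ takes the value $-1$ on $\mathcal I$. By Lemma 5.2, it never does so on a root of unity.

Combining this with Proposition 3.2 gives Theorem 1.2 and the criteria in Theorem 1.3. The bounds on moduli follow from Lemma 3.3 and (C1): we have $\operatorname{rk}T\le20$, and $u$ has degree at least $2$ in type (a) and degree $\operatorname{rk}T$ in type (b). ∎

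**Corollary 5.4.** *If a cubic fourfold contains at least three planes, then all of its planes with trivial Brauer class have isomorphic K3 surfaces.*

*Proof.* In this case $r(X)\ge3$, so Theorem 1.2 applies. ∎

## 6. Examples

We now prove Theorem 1.4. Fix one of the two lattices $A^\circ\subset H$ of Example 3.4. Its orthogonal complement $T^\circ$ has signature $(2,18)$. Let $\mathcal D$ be its period domain, viewed as the space of oriented positive planes in $T^\circ_{\mathbb R}$. By (C1) and (C2), a dense open subset of $\mathcal D$ parametrizes the cubics of the corresponding family.

### 6.1. Trivial Brauer classes

By the Chinese remainder theorem, we can prescribe a class $a\in H$ modulo $2$ and modulo $5$ independently. Modulo $2$, we require both numbers $a\cdot(\eta-P_i)$ to be odd. This is possible because both linear forms are non-zero on $H/2H$.

For planes meeting along a line we impose no condition modulo $5$. For planes meeting in a point, $A^\circ/5A^\circ$ has a one-dimensional radical, and we make one of two choices:

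1. $a$ is not orthogonal to this radical;
2. $a$ is isotropic, orthogonal to $A^\circ/5A^\circ$, and not contained in it.

The second choice is possible because the orthogonal complement of $A^\circ/5A^\circ$, modulo its radical, is a quadratic space of dimension $19$ over $\mathbb F_5$.

The divisors of $\mathcal D$ on which some element of $a+10H$ is algebraic have dense union. Indeed, given a positive plane $\omega$, choose a non-zero $x\in T^\circ_{\mathbb R}$ orthogonal to it, and choose $a_n\in a+10H$ with $a_n/n\to x$. The orthogonal projections of $\omega$ to $a_n^\perp\cap T^\circ_{\mathbb R}$ converge to $\omega$.

On these divisors both $\alpha_i$ vanish, by Lemma 2.2. For planes meeting along a line, and under the first choice, we have $r(X)\ge3$. Theorem 1.2 then proves part 1.

Under the second choice, $A^\circ+\mathbb Za_n$ has four-dimensional image in $H/5H$, on which the form has rank two. At a very general point of the divisor, $A$ is the saturation of this lattice and has the same image. So $r(X)=2$, and the surfaces $S_i$ have Picard rank three and are derived equivalent but not isomorphic.

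Here the sextics are smooth, as $X$ contains only two planes. For a quadric surface fibration over $\mathbb P^2$ with smooth discriminant and trivial Brauer class, Kuznetsov and Shinder [KS, §2] compute the class of the total space. Their formula gives
$$[X]+[\mathbb P^2]\mathbb L=[\operatorname{Bl}_{P_i}X]=[\mathbb P^2](1+\mathbb L^2)+[S_i]\mathbb L .$$
Hence $([S_1]-[S_2])\mathbb L=0$, which proves part 2.

### 6.2. A nine-dimensional family

Let $\zeta$ be a primitive cube root of unity. Consider the smooth cubics
$$x_5^3=x_2^3+x_3q_3+x_4q_4,$$
where $q_3,q_4$ are quadratic forms in $x_0,\dots,x_4$. The Fermat cubic is one of them. The three planes $x_3=x_4=x_5-\zeta^ix_2=0$ share a line and are permuted cyclically by $x_5\mapsto\zeta x_5$. Their K3 surfaces are therefore isomorphic.

The right-hand sides and their multiples span a vector space of dimension $26$. The stabilizer in $GL_5$ of the flag $V(x_2,x_3,x_4)\subset V(x_3,x_4)$ has dimension $17$. A cubic has only finitely many planes and automorphisms, so the family has $26-17=9$ moduli.

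The automorphism acts on $H^{3,1}$ with order three. By Lemma 3.3, a very general member must have $\operatorname{rk}T=20$. By Example 3.4, its Brauer classes are non-zero. This proves part 3.

### 6.3. Isometries of infinite order

By [Ni, Cor. 1.13.5], we can write $T^\circ=U\oplus U\oplus M$, with $M$ negative definite of rank $16$. Let $e_j,f_j$ be standard bases of the two hyperbolic planes.

By Example 3.4 there are $t_i\in T^\circ$ congruent to $\eta-P_i$ modulo $2H$. They pair evenly with $T^\circ$, so we may take $t_i\in M$. They are independent modulo $2$. Moreover, $(t_i,t_i)\in8\mathbb Z$, because $t_i/2$ lies in an even lattice by Lemma 2.2.

Let $\Delta$ be the finite set of non-zero $\delta\in M^\vee$ with $|(\delta,\delta)|\le6$. For a large prime $\ell$, the isotropic vectors of $M/\ell M$ are not covered by the hyperplanes $\delta^\perp$, $\delta\in\Delta$. We can therefore choose $\xi_1,\xi_2\in M$ such that:

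- $\xi_i\equiv t_i$ modulo $2M$;
- $\xi_1,\xi_2$ span a totally isotropic plane modulo $\ell$;
- $\ell\nmid(\delta,\xi_1)$ for all $\delta\in\Delta$.

Then $(\xi_i,\xi_i)\in8\ell\mathbb Z$ and $(\xi_1,\xi_2)\in2\ell\mathbb Z$. For every positive $n\equiv(\xi_1,\xi_2)\bmod4\ell$, there are consequently integers $a_1,a_2,b$ for which
$$x_1=2\ell e_1+2a_1f_1+2bf_2+\xi_1,\qquad x_2=2\ell e_2+2a_2f_2+\xi_2$$
have Gram matrix $\begin{pmatrix}4n&n\\ n&4n\end{pmatrix}$. These vectors are independent modulo every prime, so they span a primitive positive plane.

We claim that for large $n$ this plane is the period of a smooth cubic. Suppose that a forbidden vector is orthogonal to it, and let $\delta\in(T^\circ)^\vee$ be its projection. The orthogonal complement of the plane in $H$ is definite, so $|(\delta,\delta)|\le6$.

The projection of $f_j$ to the plane has square $O(1/n)$. As $f_j$ is isotropic, so does its projection to the complement. By Cauchy–Schwarz, the integers $(\delta,f_j)$ vanish once $n$ exceeds a bound independent of $\delta$. Thus $\delta=\delta_M+c_1f_1+c_2f_2$, with $c_j\in\mathbb Z$ and $\delta_M\in\Delta\cup\{0\}$. The equation
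$$0=(\delta,x_1)=2\ell c_1+(\delta_M,\xi_1)$$
forces $\delta_M=0$ and $c_1=0$. Then $(\delta,x_2)=0$ gives $\delta=0$. So the forbidden vector lies in $A^\circ$, which is impossible because the family has smooth members. The claim follows from (C1).

For the resulting cubic,
$$T=\langle x_1,x_2\rangle,\qquad T_1=\langle x_1/2,x_2\rangle,\qquad T_2=\langle x_1,x_2/2\rangle,$$
so both $\alpha_i$ are non-zero. The rotation $u$ given by $u(x_1)=x_2$ and $u(x_2)=x_2/2-x_1$ lies in $\mathcal I$ and satisfies $2u^2-u+2=0$.

The radical of $A/5A$ lies in $T/5T$, so $r(X)\ge19$. Hence $S_1\simeq S_2$. The only roots of unity in $E=\mathbb Q(\sqrt{-15})$ are $\pm1$, so $\mathcal I$ has no element of finite order. An automorphism of $X$ sending $P_1$ to $P_2$ would provide one. Different values of $n$ give different cubics, which proves part 4. ∎

We do not know whether the remaining possibility in Theorem 1.3 occurs.

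**Question 6.1.** Is there a cubic with $r(X)=2$ and $S_1\simeq S_2$? By Theorems 1.2 and 1.3, there are at most countably many.

## 7. Planes intersecting along a line

Suppose that $P_1\cap P_2$ is a line. The hyperplanes containing both planes form a pencil, with coordinate $t$. For each $i$, this is the pencil of lines through a node of the sextic of $P_i$. It induces a genus one fibration $S_i\to\mathbb P^1$, whose generic fibre $C_i$ over $k=\mathbb C(t)$ is a double cover of a line branched in four points.

Let $J_i$ be the Jacobian of $C_i$, and let $\beta_i\in H^1(k,J_i)[2]$ be the class of $C_i$. The map
$$\rho_i\colon H^1(k,J_i)\to H^1(k,\operatorname{Pic}_{C_i/k})=\operatorname{Br}(C_i)$$
has kernel $\langle\beta_i\rangle$. It induces the usual map from the Brauer group of the Jacobian K3 surface to $\operatorname{Br}(S_i)\subset\operatorname{Br}(C_i)$; see [DP, HM]. The precise form of Theorem 1.5 is:

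$(*)$ *There is an isomorphism $J_1\simeq J_2$ over $k$ under which $\rho_1(\beta_2)=\alpha_1$ and $\rho_2(\beta_1)=\alpha_2$.*

*Proof.* For very general $X$ this is [Ha, Thm. 1.3]. Join an arbitrary $X$ to a very general cubic containing $P_1\cup P_2$ by a smooth pointed curve $(B,0)$ of such cubics. The geometric generic member is identified with a very general member by a field isomorphism $\overline{\mathbb C(B)}\simeq\mathbb C$. After a finite base change, $(*)$ therefore holds over $K=\mathbb C(B)(t)$, with the equalities read in $H^1(K,\operatorname{Pic})$.

Let $\mathcal O$ be the local ring of $B\times\mathbb P^1$ at the generic point of $\{0\}\times\mathbb P^1$. It is a discrete valuation ring with fraction field $K$ and residue field $k$. The four branch points remain distinct over $k$, so we obtain smooth proper genus one curves $\mathcal C_i$ over $\mathcal O$. Their Jacobians are Néron models, so the isomorphism between them extends over $\mathcal O$.

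The Brauer classes are unramified along the special fibres, since the general quadric there is smooth. By purity they extend to $\mathcal C_i$, and they restrict to $\alpha_i$ on the special fibres. Both sides of each equality in $(*)$ thus come from $H^1(\mathcal O,\operatorname{Pic}_{\mathcal C_i/\mathcal O})$.

On the small étale site of $\mathcal O$, this Picard sheaf is the direct image of its restriction to $K$. Its first cohomology therefore injects into the corresponding group over $K$. So the equalities hold over $\mathcal O$, and restricting them to $k$ proves $(*)$. ∎

If both $\alpha_i$ vanish, then $(*)$ gives $\langle\beta_1\rangle=\langle\beta_2\rangle$, hence $\beta_1=\beta_2$. For planes meeting along a line, the isomorphism in Theorem 1.2 can therefore be chosen to commute with the fibrations.

## References

[AT] N. Addington, R. Thomas, *Hodge theory and derived categories of cubic fourfolds*, Duke Math. J. 163 (2014).

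[DP] R. Donagi, T. Pantev, *Torus fibrations, gerbes, and duality*, Mem. Amer. Math. Soc. 193 (2008).

[GvG] F. Galluzzi, B. van Geemen, *Some families of birational cubic and Verra fourfolds*, arXiv:2611.15908.

[Ha] M. Hartlieb, *A note on cubic fourfolds containing several planes*, arXiv:2509.06666.

[Has] B. Hassett, *Some rational cubic fourfolds*, J. Algebraic Geom. 8 (1999).

[HLOY] S. Hosono, B. Lian, K. Oguiso, S.-T. Yau, *Fourier–Mukai number of a K3 surface*, arXiv:math/0202014.

[HM] D. Huybrechts, D. Mattei, *The special Brauer group and twisted Picard varieties*, arXiv:2310.04032.

[Hu] D. Huybrechts, *Lectures on K3 surfaces*, Cambridge University Press, 2016.

[JMM] A. Jacovskis, R. Meinsma, R. Moschetti, *The Verra involution on special cubic fourfolds*, arXiv:2610.32952.

[KKM] G. Kapustka, M. Kapustka, R. Moschetti, *Equivalence of K3 surfaces from Verra threefolds*, arXiv:1712.06958.

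[Kn] M. Kneser, *Quadratische Formen*, Springer, 2002.

[KS] A. Kuznetsov, E. Shinder, *Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics*, Selecta Math. 24 (2018).

[Ku] A. Kuznetsov, *Derived categories of cubic fourfolds*, Progr. Math. 282, Birkhäuser, 2010.

[La] R. Laza, *The moduli space of cubic fourfolds via the period map*, Ann. of Math. 172 (2010).

[Lo] E. Looijenga, *The period map for cubic fourfolds*, Invent. Math. 177 (2009).

[MM] R. Miranda, D. Morrison, *Embeddings of integral quadratic forms*, manuscript, 2009.

[Mo] R. Moschetti, *The derived category of a non generic cubic fourfold containing a plane*, Math. Res. Lett. 25 (2018).

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[OM] O. T. O'Meara, *Introduction to quadratic forms*, Springer, 1963.

[Vo] C. Voisin, *Théorème de Torelli pour les cubiques de $\mathbb P^5$*, Invent. Math. 86 (1986).
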